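# A short proof of the existence of quasistatic growth of cavities and cracks in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresciani and Friedrich proved that irreversible quasistatic evolutions exist for a model of cavitation and fracture in planar nonlinear elasticity. We give a short proof of their theorem under the same hypotheses. The main step, the transfer of cavities and cracks, is reduced to an elementary lemma about plane sets. The key is to parametrize the approximating cracks: uniformly convergent curves cross the same small rectangles as their limit.

## 1. Introduction

### Previous results

The variational model of brittle fracture is due to Francfort and Marigo [FM]. Evolutions were constructed by Dal Maso and Toader [DT] for planar cracks with a bounded number of components, and by Francfort and Larsen [FL] in the $SBV$ setting. Nonlinear elasticity was treated in [DFT, DL], and cavitation without fracture by Mora-Corral [MC].

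Bresciani and Friedrich [BF, Theorem 2.2] treated cavities and cracks together. I know of no other proof of their theorem. (Numbering and comparisons refer to the arXiv version of [BF].) The difficulty is to show that a limit of stable states is stable. For this they prove a transfer theorem, first for connected competitors and then in general by subdividing the domain. Besides the static theory of cavitation, their proof uses five specialized results:

- the local separation theorem for converging cracks [FGL, Theorem 3.2 and Proposition 3.3];
- an approximation lemma for continua under a unilateral constraint [DT, Lemma 3.8];
- a convergence theorem for cavitation points [BFM, Lemma 3.11];
- the transformation rule for cavities under a change of variables [MC, Proposition 5.2];
- the approximation of Bochner integrals by Riemann sums [DFT, Lemma 4.12].

### What is new

We prove the same theorem without these five results and without any lemma of [BF]. There are four simplifications.

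1. **Separation follows from uniform convergence.** The approximating cracks have bounded length, so a subsequence has uniformly convergent parametrizations. If the limit curve passes through a rectangle, so do the approximating curves. There are no gaps to close. The same parametrization supplies the tangent lines.
2. **Transfer is a statement about sets.** Lemma 1 embeds one cracked domain in another by a map that is $C^1$-close to the identity. One construction handles flaw points, several components, and cracks along the boundary. One global change of variables then estimates the energy.
3. **Cavities are never tracked.** The condition that all cavities lie in $C$ says that the surface energy vanishes outside $C$. In this form it passes at once to limits and to compositions.
4. **No Riemann sums are needed.** Stability makes the energy monotone up to an absolutely continuous term. Differentiating gives the lower energy inequality.

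We keep several known ideas, all also used in [BF]. They are time discretization [FM, DT], covering the crack [FL], stretching the material beside it [DL], moving flaw points by a cutoff [MC], and time-dependent subsequences [DFT]. Alberti and Ottolini [AO] use parametrizations to prove Gołąb's theorem. A monotonicity argument related to item 4 appears in [MiS, Section 6].

## 2. The theorem and the tools

### The model

Fix a bounded Lipschitz domain $\Omega\subset\mathbb R^2$, an exponent $p\in(1,2)$, numbers $M,T>0$, and $m\in\mathbb N$. The load is $f\in AC([0,T];L^1(\Omega;\mathbb R^2))$. As in [BF], this means that $f$ is a primitive of some $\dot f\in L^1(0,T;L^1(\Omega;\mathbb R^2))$. We write $\langle f,y\rangle=\int_\Omega f\cdot y\,dx$.

The density $W:\mathbb R^{2\times2}\to[0,\infty]$ is infinite where $\det F\le0$. On $\{\det F>0\}$ it satisfies:

- **(W1)** $W$ is of class $C^1$.
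- **(W2)** $W(F)\ge c_W|F|^p+\beta(\det F)$. Here $c_W>0$, and $\beta\ge0$ is a Borel function with $\beta(d)\to\infty$ as $d\to0$ and $\beta(d)/d\to\infty$ as $d\to\infty$.
- **(W3)** $W(F)=\widehat W(F,\det F)$ for a convex $\widehat W:\mathbb R^{2\times2}\times(0,\infty)\to[0,\infty]$.
- **(W4)** $|F^\top DW(F)|\le a_W(W(F)+b_W)$, where $a_W>0$ and $b_W\ge0$.

Let $U$ be bounded and open, and let $y\in W^{1,p}(U;\mathbb R^2)$. Call a disc $B=B(a,r)\Subset U$ *good* if $\partial B$ consists of Lebesgue points of $y$ and $y|_{\partial B}\in W^{1,p}$. For each $a$, almost every radius is good. For a good disc, $\deg(y,B,\xi)$ is the winding number of $y|_{\partial B}$ about $\xi$. Put
$$\operatorname{im_T}(y,B)=\{\xi\notin y(\partial B):\deg(y,B,\xi)\ne0\},\qquad \operatorname{im_T}(y,a)=\bigcap_{B(a,r)\text{ good}}\overline{\operatorname{im_T}(y,B(a,r))}.$$
The set of cavitation points is $C_y=\{a\in U:|\operatorname{im_T}(y,a)|>0\}$.

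The map $y$ satisfies **(INV)** in $U$ if, for every $a\in U$ and almost every $r$ with $B=B(a,r)\Subset U$,
$$y(x)\in\operatorname{im_T}(y,B)\iff x\in B\qquad\text{for a.e. }x\in U.$$

The surface energy $\mathcal S_U(y)$ is the supremum, over $\eta\in C_c^\infty(U\times\mathbb R^2;\mathbb R^2)$ with $|\eta|\le1$, of
$$\mathcal S^y(\eta)=\int_U\big[\operatorname{cof}Dy:D_x\eta(x,y(x))+\operatorname{div}_\xi\eta(x,y(x))\det Dy\big]\,dx.$$
Let $\mathcal D(U)$ be the set of bounded $y\in W^{1,p}(U;\mathbb R^2)$ that satisfy (INV) in $U$ and have $\det Dy\in L^1(U)$, $\det Dy>0$ a.e., and $\mathcal S_U(y)<\infty$.

Let $\mathcal X$ be the set of pairs $z=(C,K)$, where $C\subset\overline\Omega$ is finite and $K\subset\overline\Omega$ is compact, of finite length, with at most $m$ components. Inclusion and Hausdorff convergence of pairs are understood componentwise. The empty set is isolated for Hausdorff convergence. Put
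$$\Lambda(z)=\#C+\mathcal H^1(K).$$

A *state* is a triple $q=(z,y)=(C,K,y)$ with $z\in\mathcal X$, $y\in\mathcal D(\Omega\setminus K)$, $|y|\le M$ and $C_y\subset C$. Since $|K|=0$, both $y$ and $Dy$ are defined a.e. in $\Omega$. The energy is
$$\mathcal F(t,q)=\mathcal E(q)+\Lambda(z)-\langle f(t),y\rangle,$$
where
$$\mathcal E(q)=\int_\Omega W(Dy)\,dx+\sum_{a\in C\cap(\Omega\setminus K)}\operatorname{Per}\operatorname{im_T}(y,a).$$
A state $q=(z,y)$ is *stable at time $t$* if $\mathcal F(t,q)\le\mathcal F(t,\tilde q)$ for every state $\tilde q=(\tilde z,\tilde y)$ with $\tilde z\supset z$.

**Theorem (Bresciani–Friedrich).** *Let $q_0$ be stable at time $0$. Then there are states $q(t)=(z(t),y(t))$, $0\le t\le T$, with $q(0)=q_0$, such that:*

1. *$z(s)\subset z(t)$ whenever $s\le t$;*
2. *$q(t)$ is stable at time $t$, for every $t$;*
3. *the function $s\mapsto\langle\dot f(s),y(s)\rangle$ is integrable, and for every $t$,*
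$$\mathcal F(t,q(t))=\mathcal F(0,q_0)-\int_0^t\langle\dot f(s),y(s)\rangle\,ds .$$

### The tools

Besides standard real analysis, we use four classical facts about plane sets.

- **Blaschke–Gołąb** ([F, Chapter 3], [AO, Section 2]). Every sequence of compact subsets of $\overline\Omega$ has a Hausdorff convergent subsequence. If $K_n\to K$ and each $K_n$ has at most $m$ components, then so does $K$, and $\mathcal H^1(K)\le\liminf\mathcal H^1(K_n)$.
- **Ważewski** ([AO, Section 4]). A continuum of finite length $\ell$ is the image of $[0,1]$ under a $2\ell$-Lipschitz map.
- **Vitali** ([F, Theorem 1.10]). Let $E$ be $\mathcal H^1$-measurable. Suppose that a family of closed sets covers each point of $E$ by members of arbitrarily small positive diameter. Then it has a countable disjoint subfamily $(A_i)$ with $\sum\operatorname{diam}A_i=\infty$ or $\mathcal H^1(E\setminus\bigcup A_i)=0$.
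- **Crossing.** In a closed rectangle, every path from the left side to the right side meets every path from the bottom to the top.

We also use three facts from the static theory of cavitation, on a fixed open set. All three are used in [BF] as well.

- **(S1)** [HM2, Theorem 4.6]. If $y\in\mathcal D(U)$, then $\mathcal S_U(y)=\sum_{a\in C_y}\operatorname{Per}\operatorname{im_T}(y,a)$.
- **(S2)** [HM1, Theorem 3], [MS, Lemma 3.3]. Let $y_n\in\mathcal D(U)$ be uniformly bounded, with $\sup_n\mathcal S_U(y_n)<\infty$. Suppose that $y_n\rightharpoonup y$ in $W^{1,p}(U)$ and $\det Dy_n\rightharpoonup d$ in $L^1(U)$, with $d>0$ a.e. Then $y\in\mathcal D(U)$, $d=\det Dy$, and $\mathcal S_U(y)\le\liminf\mathcal S_U(y_n)$.
- **(S3)** [MS, Theorem 9.1]. Let $y\in\mathcal D(U)$ with $C_y$ finite. Let $V$ be bounded and open, and let $\Phi:V\to U$ be smooth and injective with $|D\Phi-I|\le\frac12$. Then $y\circ\Phi$ satisfies (INV) in $V$.

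The appendix checks that these facts require neither regularity nor connectedness of the open sets.

A bounded set has zero perimeter exactly when it is null. Hence (S1) gives, for $y\in\mathcal D(\Omega\setminus K)$,
$$C_y\subset C\iff\mathcal S_{\Omega\setminus(K\cup C)}(y)=0. \tag{1}$$
It also gives, for every state,
$$\mathcal E(q)=\int_\Omega W(Dy)\,dx+\mathcal S_{\Omega\setminus K}(y). \tag{2}$$
From now on we use only these forms of the constraint and the energy.

## 3. The embedding lemma

Since $\Omega$ is Lipschitz, there is $L\ge1$ with the following two properties.

- **(L1)** $|\Omega\cap B(x,r)|\ge r^2/L$ for all $x\in\overline\Omega$ and $r\le1/L$.
- **(L2)** If a closed segment $S$ of length at most $1/L$ meets $\overline\Omega$, then $S\cap\overline\Omega$ lies in a continuum $\hat S\subset\overline\Omega$ with $\mathcal H^1(\hat S)\le L\,\mathcal H^1(S)$.

Property (L1) follows from the cone condition. For (L2), take $\hat S=S$ if $S\subset\Omega$. Otherwise $S$ lies in a boundary chart where $\Omega=\{x_2>g(x_1)\}$. Then take the image of $S$ under $x\mapsto(x_1,\max\{x_2,g(x_1)\})$.

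**Lemma 1.** *Let $z_n=(C_n,K_n)\to z=(C,K)$ in $\mathcal X$, with $\sup_n\mathcal H^1(K_n)<\infty$. Let $\tilde z=(\tilde C,\tilde K)\in\mathcal X$ contain $z$, and let $\varepsilon>0$. Then for infinitely many $n$ there are $\tilde z_n=(\tilde C_n,\tilde K_n)\in\mathcal X$ containing $z_n$ and a smooth injective map $\Phi:\Omega\setminus\tilde K_n\to\Omega\setminus\tilde K$ such that*
$$\Phi^{-1}(\tilde C)\subset\tilde C_n,\qquad|\Phi-\mathrm{id}|+|D\Phi-I|\le\varepsilon,\qquad\Lambda(\tilde z_n)-\Lambda(z_n)\le\Lambda(\tilde z)-\Lambda(z)+\varepsilon .$$

The idea is to cover most of $K$ by thin rectangles that $K_n$ crosses lengthwise. We cut along their short sides. Then we push the material on the two sides of $K_n$ apart until it clears $\tilde K$.

*Proof.* We may take $\varepsilon$ small. It suffices to prove the bounds with $c\varepsilon$ in place of $\varepsilon$, where $c$ does not depend on $\varepsilon$ or $n$.

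**Step 1: parametrization.** Apply Ważewski's theorem to each component of $K_n$, and then the Arzelà–Ascoli theorem. Along a subsequence, $K_n=\gamma_n(J)$, where $J$ is a fixed finite union of disjoint compact intervals and $\gamma_n$ converges uniformly to a Lipschitz map $\gamma$. Thus $\gamma(J)=K$. By adding finitely many further disjoint intervals, extend $\gamma$ to a Lipschitz parametrization of
$$\Gamma=\tilde K\cup\partial\Omega .$$

Call $x\in K$ *regular* if the two-sided derivatives $\gamma'(s)$, $s\in\gamma^{-1}(x)$, all exist, are nonzero, and are parallel. Then $\mathcal H^1$-almost every $x\in K$ is regular. Indeed, by the area formula, $\gamma$ maps the parameters where $\gamma'$ is undefined or zero to a null set. Moreover, if $\gamma(s)=\gamma(t)$ and $\gamma'(s),\gamma'(t)$ are linearly independent, then $(s,t)$ is an isolated zero of $(s,t)\mapsto\gamma(s)-\gamma(t)$. There are only countably many such pairs.

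Fix a regular point $x$. Take orthonormal coordinates $u=(u_1,u_2)$ centred at $x$, with the first axis parallel to these derivatives. Then
$$u_2=o(|u|)\qquad\text{as }u\to0\text{ in }\Gamma. \tag{3}$$
Indeed, if $\gamma(s_k)\to0$, then a subsequence of $(s_k)$ tends to some $s\in\gamma^{-1}(x)$. Along it, $\gamma(s_k)=(s_k-s)\gamma'(s)+o(|s_k-s|)$.

**Step 2: rectangles.** For $r>0$ put $h=\varepsilon^2r$ and
$$R=(-r,r)\times(-\varepsilon r,\varepsilon r),\qquad Q^\pm=[-r,r]^2\cap\{\pm u_2\ge h\}.$$
The *ends* of $R$ are its short sides $S^\pm=\{\pm r\}\times[-\varepsilon r,\varepsilon r]$. For all small $r$, the following statements hold.

**(a)** *The sets $Q^\pm$ miss $\Gamma$, and they miss $K_n$ for large $n$.*

This follows from (3) and from $K_n\to K\subset\Gamma$.

**(b)** *After possibly reversing the second axis, $Q^+\subset\Omega$. The set $Q^-$ either lies in $\Omega$ or misses $\Omega$.*

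Both sets are connected and miss $\partial\Omega$. By (L1) they cannot both miss $\Omega$, once $4\varepsilon^2<1/L$.

**(c)** *The set $K$, and $K_n$ for large $n$, contain paths in $\overline R$ joining the two ends.*

Choose $s\in J$ with $\gamma(s)=x$, and put $\rho=2r/|\gamma'(s)|$. For small $r$, the path $\gamma|_{[s-\rho,s+\rho]}$ stays in $\{|u_2|<\varepsilon r\}$. It has one endpoint in $\{u_1<-r\}$ and the other in $\{u_1>r\}$. By uniform convergence, the same is true of $\gamma_n$ for large $n$. Now take subpaths.

For each $a\in C\setminus\Gamma$, fix a disc $B_a\subset\Omega$ centred at $a$. Choose these discs so that their closures miss each other and $\Gamma$.

Apply Vitali's theorem to the set of regular points. Use the closed rectangles $\overline R$ that have $r\le\varepsilon$, satisfy (a)–(c), and miss every $\overline{B_a}$. By (c), any disjoint family of them has $\sum2r_i\le\mathcal H^1(K)$, so the diameters are summable. We obtain finitely many disjoint closed rectangles $\overline{R_i}$ with
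$$\mathcal H^1\Big(K\setminus\bigcup_i\overline{R_i}\Big)\le\varepsilon,\qquad\sum_i2r_i\le\mathcal H^1(K). \tag{4}$$
From now on these rectangles are fixed and $n$ is large.

**Step 3: the new crack.** Let $Z_i$ be the union of $\hat S_i^+$, $\hat S_i^-$ and the path in $K_n$ given by (c). It is a continuum in $\overline\Omega$. By (a), it contains $\tilde K\cap\partial R_i$. Put
$$H=\Big(\tilde K\setminus\bigcup_iR_i\Big)\cup\bigcup_iZ_i .$$

The compact set $H$ has at most $m$ components. To see this, let $\chi:H\to\mathbb Z$ be continuous. It has a constant value $c_i$ on $Z_i$. Consider the function on $\tilde K$ equal to $c_i$ on $\tilde K\cap\overline{R_i}$ and to $\chi$ on $\tilde K\setminus\bigcup R_i$. It is well defined and continuous, and it has the same range as $\chi$. So $\chi$ takes at most $m$ values.

Every point of $K$ is within $3\varepsilon$ of $H$. Hence each component of $K_n$ can be joined to $H$ by a segment $S$ of length at most $4\varepsilon$. Let $\tilde K_n$ be the union of $K_n$, $H$ and these at most $m$ continua $\hat S$. It is a compact subset of $\overline\Omega$ with at most $m$ components. By (L2) and (4),
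$$
\begin{aligned}
\mathcal H^1(\tilde K_n\setminus K_n)&\le\mathcal H^1(\tilde K\setminus K)+\varepsilon+L\sum_i4\varepsilon r_i+4mL\varepsilon\\
&\le\mathcal H^1(\tilde K\setminus K)+c\varepsilon .
\end{aligned}\tag{5}
$$

**Step 4: the map.** Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi=1$ on $[-\frac12,\frac12]$. In each rectangle $R=R_i$, define
$$\Psi^\pm(u)=\Big(u_1,\;u_2\pm2h\,\varphi\Big(\frac{u_2}{\varepsilon r}\Big)\Big).$$
Then $|\Psi^\pm-\mathrm{id}|+|D\Psi^\pm-I|\le c\varepsilon$. Both maps are diffeomorphisms of $R$. They are increasing on vertical segments and equal the identity near the top and bottom. They also satisfy
$$\Psi^+(R\cap\{u_2>-h\})\subset Q^+,\qquad\Psi^-(R\cap\{u_2<h\})\subset Q^-. \tag{6}$$

If $Q^-\subset\Omega$, let $A^-$ be the component of $R\setminus K_n$ that contains $R\cap Q^-$. Otherwise let $A^-=\emptyset$. Put $A^+=(R\cap\Omega)\setminus(K_n\cup A^-)$. Both sets are open.

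By (b), $A^+$ misses $Q^-$. Also $A^-$ misses $Q^+$. Otherwise, by (a), some path in $\overline R\setminus K_n$ would join the bottom of $R$ to its top, which (c) and the crossing property forbid.

Define $\Phi=\Psi^\pm$ on $A^\pm$. By (6), $\Phi(A^\pm)\subset Q^\pm$. Hence $\Phi$ maps $(R\cap\Omega)\setminus K_n$ injectively into $(R\cap\Omega)\setminus\tilde K$.

For each disc $B_a$, fix $\psi_a\in C_c^\infty(B_a)$ equal to $1$ near $a$. Choose $a_n\in C_n$ with $a_n\to a$, and define
$$\Phi(x)=x+\psi_a(x)(a-a_n)\qquad\text{on }B_a .$$
For large $n$ this is a diffeomorphism of $B_a$. It is $\varepsilon$-close to the identity in $C^1$, and it sends $a_n$ to $a$.

Let $\Phi$ be the identity outside the rectangles and discs, and restrict it to $\Omega\setminus\tilde K_n$. We check its properties.

- It is smooth, because the ends of the rectangles miss $\Omega\setminus\tilde K_n$.
- It is injective, because it is injective in each rectangle, in each disc and in the remainder, and it preserves each of these regions.
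- It takes values in $\Omega\setminus\tilde K$. In the remainder this holds because $\tilde K\setminus\bigcup R_i\subset\tilde K_n$.

The range of $\Phi$ misses $\Gamma$, so the only points of $C$ it can contain are the centres $a$. Thus $\Phi^{-1}(C)\subset C_n$. Put $\tilde C_n=C_n\cup\Phi^{-1}(\tilde C\setminus C)$. Then $\Phi^{-1}(\tilde C)\subset\tilde C_n$ and $\#(\tilde C_n\setminus C_n)\le\#(\tilde C\setminus C)$. Together with (5), this proves the lemma. ∎

## 4. Composition and compactness

**Lemma 2.** *Let $q=(C,K,y)$ be a state, let $(C_k,K_k)\in\mathcal X$, and let $\frac12\ge\varepsilon_k\to0$. Let $\Phi_k:\Omega\setminus K_k\to\Omega\setminus K$ be smooth and injective, with*
$$\Phi_k^{-1}(C)\subset C_k,\qquad|\Phi_k-\mathrm{id}|+|D\Phi_k-I|\le\varepsilon_k .$$
*Then $q_k=(C_k,K_k,y\circ\Phi_k)$ is a state, $\limsup\mathcal E(q_k)\le\mathcal E(q)$, and $y\circ\Phi_k\overset*\rightharpoonup y$ in $L^\infty(\Omega)$.*

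*Proof.* Write $y_k=y\circ\Phi_k$. Since $\det D\Phi_k\ge(1-\varepsilon_k)^2$, a change of variables gives
$$\int_\Omega w\circ\Phi_k\,dx\le(1-\varepsilon_k)^{-2}\int_\Omega w\,dx\qquad\text{for measurable }w\ge0. \tag{7}$$
By the chain rule, $y_k\in W^{1,p}(\Omega\setminus K_k)$, and its Jacobian is positive and integrable. Clearly $|y_k|\le M$. Condition (INV) holds by (S3).

The identity $\operatorname{cof}(FG)\,G^\top=\det G\,\operatorname{cof}F$ and the same change of variables give $\mathcal S^{y_k}(\eta)=\mathcal S^y\big(\eta(\Phi_k^{-1}(\cdot),\cdot)\big)$. Hence
$$\mathcal S_V(y_k)=\mathcal S_{\Phi_k(V)}(y)\qquad\text{for every open }V\subset\Omega\setminus K_k .$$
So the surface energy does not increase, and it vanishes on $\Omega\setminus(K_k\cup C_k)$. By (1), $q_k$ is a state.

For the elastic energy we use the standard consequence of (W4), as in [B2]. Let $\det F>0$ and $|G-I|\le\varepsilon_k$. Put $G_s=I+s(G-I)$ and $w(s)=W(FG_s)+b_W$. For $0\le s\le1$,
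$$w'(s)=(FG_s)^\top DW(FG_s):G_s^{-1}(G-I)\le2a_W\varepsilon_k\,w(s).$$
Therefore $W(FG)+b_W\le e^{2a_W\varepsilon_k}(W(F)+b_W)$. With (7), this gives
$$\int_\Omega(W(Dy_k)+b_W)\,dx\le\frac{e^{2a_W\varepsilon_k}}{(1-\varepsilon_k)^2}\int_\Omega(W(Dy)+b_W)\,dx .$$
The energy bound now follows from (2).

Finally, let $g\in C(\overline\Omega;\mathbb R^2)$. By (7), $\|y_k-y\|_{L^1}\le5\|y-g\|_{L^1}+\|g\circ\Phi_k-g\|_{L^1}$. The last term tends to $0$, so $y_k\to y$ in $L^1$ by density. Since $|y_k|\le M$, the convergence is also weak* in $L^\infty$. ∎

**Lemma 3.** *Let $q_n=(z_n,y_n)$ be states with $\sup_n(\mathcal E(q_n)+\Lambda(z_n))<\infty$. Then there is a state $q=(z,y)$ such that, along a subsequence,*
$$z_n\to z,\qquad y_n\overset*\rightharpoonup y\text{ in }L^\infty(\Omega),\qquad\Lambda(z)\le\liminf\Lambda(z_n),\qquad\mathcal E(q)\le\liminf\mathcal E(q_n).$$

*Proof.* Write $z_n=(C_n,K_n)$. The Blaschke–Gołąb theorem gives a limit $z=(C,K)\in\mathcal X$ and the bound on $\Lambda$, since cardinality is also lower semicontinuous. By (W2), along a further subsequence,
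$$y_n\overset*\rightharpoonup y\text{ in }L^\infty(\Omega),\qquad Dy_n\rightharpoonup G\text{ in }L^p(\Omega),\qquad\det Dy_n\rightharpoonup d\text{ in }L^1(\Omega).$$
Clearly $|y|\le M$. Also $d>0$ a.e. Otherwise $\det Dy_n\to0$ in measure on a set of positive measure, and then $\int\beta(\det Dy_n)\to\infty$.

An open set $U\Subset\Omega\setminus K$ misses $K_n$ for large $n$. So $G=Dy$ on $U$, and (S2) applies there. It gives $y\in\mathcal D(U)$, $d=\det Dy$ on $U$, and
$$\mathcal S_U(y)\le\liminf\mathcal S_U(y_n).$$
If $\overline U$ also misses $C$, then it misses $C_n$ for large $n$, and the right side is zero by (1).

Now exhaust $\Omega\setminus K$ and $\Omega\setminus(K\cup C)$ by such sets. We obtain $y\in\mathcal D(\Omega\setminus K)$ and
$$\mathcal S_{\Omega\setminus K}(y)\le\liminf\mathcal S_{\Omega\setminus K_n}(y_n),\qquad\mathcal S_{\Omega\setminus(K\cup C)}(y)=0.$$
By (1), $q=(z,y)$ is a state.

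The elastic energy is lower semicontinuous by the usual polyconvexity argument [B1]. The points $(F,\det F)$ with $\det F>0$ have convex hull $\mathbb R^{2\times2}\times(0,\infty)$. So $\widehat W$ is finite and continuous, and Mazur's and Fatou's lemmas apply. The bound on $\mathcal E$ follows from (2). ∎

## 5. Proof of the theorem

The energy of $q_0=(z_0,y_0)$ is finite, by comparison with $(z_0,\delta\,\mathrm{id})$ for small $\delta>0$. Fix a representative of $\dot f$, and put $\kappa(t)=M\|\dot f(t)\|_{L^1}$.

**Step 1: discrete evolutions.** Fix $n$, and put $t_i=iT/n$ and $q^0=q_0$. For $i=1,\dots,n$, let $q^i=(z^i,y^i)$ minimize $\mathcal F(t_i,\cdot)$ among the states with $z\supset z^{i-1}$. A minimizer exists by Lemma 3.

Let $\tau_n(t)$ be the largest node $t_i\le t$, and let $q_n(t)=(z_n(t),y_n(t))$ be the corresponding $q^i$. Then $z_n=(C_n,K_n)$ is increasing in $t$, and $q_n(t)$ is stable at time $\tau_n(t)$.

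Put $\theta_n(t)=\langle\dot f(t),y_n(t)\rangle$, so that $|\theta_n|\le\kappa$. Between nodes, the energy $\mathcal F(t,q_n(t))$ changes at the rate $-\theta_n$. At a node it can only drop. Hence
$$\mathcal F(t,q_n(t))\le\mathcal F(0,q_0)-\int_0^t\theta_n\,ds. \tag{8}$$
In particular, $\mathcal E(q_n(t))+\Lambda(z_n(t))$ is bounded uniformly in $n$ and $t$.

**Step 2: the limit.** Set $\operatorname{dist}(x,\emptyset)=1+\operatorname{diam}\Omega$. The functions $t\mapsto\operatorname{dist}(x,C_n(t))$ and $t\mapsto\operatorname{dist}(x,K_n(t))$ are uniformly bounded and nonincreasing. By Helly's theorem, we may pass to a subsequence along which they converge for every $t$ and every $x$ in a countable dense subset of $\overline\Omega$.

These limits determine any Hausdorff cluster point of $z_n(t)$. So $z_n(t)\to z(t)$ for every $t$, and $z$ is increasing. This gives assertion 1.

Put $\theta=\liminf_n\theta_n$, an integrable function. For each $t$, choose a subsequence, depending on $t$, along which $\theta_n(t)\to\theta(t)$. Apply Lemma 3 to it. We get a state $q(t)=(z(t),y(t))$ with
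$$\theta(t)=\langle\dot f(t),y(t)\rangle ,$$
and $q(0)=q_0$. Write $e(t)=\mathcal F(t,q(t))$. Lemma 3, inequality (8) and Fatou's lemma give
$$e(t)\le\limsup_n\mathcal F(t,q_n(t))\le e(0)-\int_0^t\theta\,ds. \tag{9}$$

**Step 3: stability.** Fix $t$ and work along the subsequence that defines $y(t)$. Let $\tilde q=(\tilde z,\tilde y)$ be a state with $\tilde z\supset z(t)$.

Apply Lemma 1 with $\varepsilon=1/k$ for $k\ge2$. It gives indices $n_k\uparrow\infty$, pairs $\tilde z_k\supset z_{n_k}(t)$, and maps $\Phi_k$. By Lemma 2, $\tilde q_k=(\tilde z_k,\tilde y\circ\Phi_k)$ is a state. Testing the stability of $q_{n_k}(t)$ with $\tilde q_k$ gives
$$\mathcal E(q_{n_k}(t))\le\mathcal E(\tilde q_k)+\Lambda(\tilde z)-\Lambda(z(t))+\frac1k+\big\langle f(\tau_{n_k}(t)),\,y_{n_k}(t)-\tilde y\circ\Phi_k\big\rangle .$$
Let $k\to\infty$. Use Lemma 3 on the left, Lemma 2 on the right, and the continuity of $f$ in $L^1$. The result is $\mathcal F(t,q(t))\le\mathcal F(t,\tilde q)$. This gives assertion 2.

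**Step 4: energy balance.** For $s<t$, test the stability of $q(s)$ with $q(t)$:
$$e(t)-e(s)\ge-\langle f(t)-f(s),y(t)\rangle\ge-\int_s^t\kappa. \tag{10}$$
Thus $t\mapsto e(t)+\int_0^t\kappa$ is nondecreasing. By Lebesgue's theorem on monotone functions, $e$ is differentiable a.e., $e'$ is integrable, and $e(t)-e(0)\ge\int_0^te'$.

Divide the first inequality in (10) by $t-s$ and let $s\uparrow t$. For almost every $t$, this gives
$$e'(t)\ge-\langle\dot f(t),y(t)\rangle=-\theta(t).$$
Hence $e(t)\ge e(0)-\int_0^t\theta$. Together with (9), this gives assertion 3. ∎

## Appendix. The static facts on arbitrary open sets

Facts (S1)–(S3) are usually stated on Lipschitz domains. For completeness, we check them on any bounded open set. Nothing in this appendix is new.

When $\mathcal S_V(y)$ is finite, it is the total variation on $V\times\mathbb R^2$ of the measure representing $\mathcal S^y$. So it is itself a measure in $V$. Thus (S1), and the assertions on $\det Dy$ and $\mathcal S_U$ in (S2), are local and follow from the case of discs.

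It remains to treat (INV). If $\det Dy>0$ a.e., the area formula shows that preimages of null sets under $y$ are null. In particular, for a good disc $B$, we have $y(x)\notin y(\partial B)$ for a.e. $x$.

**(INV) in (S2).** Pass to a subsequence with $y_n\to y$ a.e., and fix $a\in U$. For almost every disc $B$ centred at $a$, every $y_n$ satisfies the equivalence in (INV). For almost every such disc, Fatou's lemma and the compact embedding $W^{1,p}(\partial B)\subset C(\partial B)$ give a further subsequence with $y_n\to y$ uniformly on $\partial B$. For a.e. $x$, we then have $\deg(y_n,B,y_n(x))=\deg(y,B,y(x))$ for large $n$ in this subsequence. So the equivalence passes to $y$.

**(S3).** Put $v=y\circ\Phi$. The map $y$ is injective outside a null set, by (INV) applied to a countable base of discs.

For a polynomial vector field $g$ and a compactly supported Lipschitz function $\phi$, put
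$$T_y(\phi)=-\int g(y)\cdot(\operatorname{cof}Dy)\nabla\phi\,dx .$$
For a disc $B$, put $\phi_B^\delta=\min\{1,\operatorname{dist}(\cdot,\mathbb R^2\setminus B)/\delta\}$. We use three identities.

- By a change of variables, $T_v(\phi)=T_y(\phi\circ\Phi^{-1})$.
- If $\phi$ vanishes near $C_y$, then $T_y(\phi)=\int\phi\,(\operatorname{div}g)(y)\det Dy\,dx$. This holds because $\mathcal S_{U\setminus C_y}(y)=0$ and $y$ is bounded.
- For each centre and almost every radius, $T_y(\phi_B^\delta)\to\int\deg(y,B,\xi)\operatorname{div}g\,d\xi$ as $\delta\to0$, for all $g$. This is Lebesgue differentiation in the radius, followed by Green's formula for the curve $y|_{\partial B}$. The same holds for $v$.

Let $B\Subset V$ be such a disc for $v$, with $\Phi(\partial B)\cap C_y=\emptyset$. Around the points $a\in C_y\cap\Phi(B)$, choose disjoint discs $B_a\Subset\Phi(B)$ on which $y$ satisfies the third identity and (INV). Put $A=\Phi(B)\setminus\bigcup B_a$.

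Insert $\phi=\phi_B^\delta\circ\Phi^{-1}-\sum_a\phi_{B_a}^\delta$ in the second identity and let $\delta\to0$. Since $\operatorname{div}g$ is an arbitrary polynomial, the area formula gives
$$\deg(v,B,\cdot)=\mathbf 1_{y(A)}+\sum_a\deg(y,B_a,\cdot)\qquad\text{a.e.}$$
Here $y$ is restricted to a set of full measure on which it is injective and approximately differentiable.

Evaluate this at $y(x)$, for a.e. $x\in U\setminus\bigcup B_a$. The sum vanishes by (INV), so
$$\deg(v,B,y(x))=\mathbf 1_{\Phi(B)}(x).$$
Shrinking the discs $B_a$ along a sequence gives this for a.e. $x\in U$. Substituting $x=\Phi(x')$ gives (INV) for $v$. ∎

## References

[AO] G. Alberti, M. Ottolini, *On the structure of continua with finite length and Gołąb's semicontinuity theorem*, Nonlinear Anal. 153 (2017), 35–55.

[B1] J. M. Ball, *Convexity conditions and existence theorems in nonlinear elasticity*, Arch. Ration. Mech. Anal. 63 (1977), 337–403.

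[B2] J. M. Ball, *Some open problems in elasticity*, in: Geometry, Mechanics, and Dynamics, Springer, 2002, 3–59.

[BF] M. Bresciani, M. Friedrich, *Quasistatic growth of cavities and cracks in the plane*, SIAM J. Math. Anal. 57 (2025), 2287–2315; arXiv:2406.11293.

[BFM] M. Bresciani, M. Friedrich, C. Mora-Corral, *Variational models with Eulerian–Lagrangian formulation allowing for material failure*, arXiv:2402.12870.

[DFT] G. Dal Maso, G. A. Francfort, R. Toader, *Quasistatic crack growth in nonlinear elasticity*, Arch. Ration. Mech. Anal. 176 (2005), 165–225.

[DL] G. Dal Maso, G. Lazzaroni, *Quasistatic crack growth in finite elasticity with non-interpenetration*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010), 257–290.

[DT] G. Dal Maso, R. Toader, *A model for the quasi-static growth of brittle fractures: existence and approximation results*, Arch. Ration. Mech. Anal. 162 (2002), 101–135.

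[F] K. J. Falconer, *The Geometry of Fractal Sets*, Cambridge University Press, 1985.

[FGL] G. A. Francfort, A. Giacomini, O. Lopez-Pamies, *Fracture with healing: a first step towards a new view of cavitation*, Anal. PDE 12 (2019), 417–447.

[FL] G. A. Francfort, C. J. Larsen, *Existence and convergence for quasi-static evolution in brittle fracture*, Comm. Pure Appl. Math. 56 (2003), 1465–1500.

[FM] G. A. Francfort, J.-J. Marigo, *Revisiting brittle fracture as an energy minimization problem*, J. Mech. Phys. Solids 46 (1998), 1319–1342.

[HM1] D. Henao, C. Mora-Corral, *Invertibility and weak continuity of the determinant for the modelling of cavitation and fracture in nonlinear elasticity*, Arch. Ration. Mech. Anal. 197 (2010), 619–655.

[HM2] D. Henao, C. Mora-Corral, *Lusin's condition and the distributional determinant for deformations with finite energy*, Adv. Calc. Var. 5 (2012), 355–409.

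[MC] C. Mora-Corral, *Quasistatic evolution of cavities in nonlinear elasticity*, SIAM J. Math. Anal. 46 (2014), 532–571.

[MiS] L. Minotti, G. Savaré, *Viscous corrections of the time incremental minimization scheme and visco-energetic solutions to rate-independent evolution problems*, arXiv:1606.03359.

[MS] S. Müller, S. J. Spector, *An existence theory for nonlinear elasticity that allows for cavitation*, Arch. Ration. Mech. Anal. 131 (1995), 1–66.
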